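\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title[Limits of definable families in nilmanifolds]{A short proof of the Peterzil--Starchenko theorem on limits of definable families in nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peterzil and Starchenko attached finitely many subgroups to each one-parameter o-minimal family of subsets of a unipotent group $G$. For every lattice $\Gamma$, these subgroups decide whether the family converges strongly to $G/\Gamma$. We give a short proof of their theorem that uses no types, no nonstandard models and no orbit closure theorem. It rests on a new uniform statement: a member of a definable family whose image misses a given open subset of $G/\Gamma$ is covered by boundedly many rational slabs. We prove this by colouring points by the lengths of the chains that start at them, and then counting connected components.
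\end{abstract}

\maketitle

\section{Introduction}

Fix an o-minimal expansion of the real field. \emph{Definable} means definable in it with parameters. Let $G$ be a real unipotent group, $\Gamma\subseteq G$ a lattice, and $\pi\colon G\to G/\Gamma$ the projection. A closed connected subgroup $L\subseteq G$ is \emph{co-commutative} if it contains $[G,G]$, in which case it is normal. It is \emph{rational} if $L\cap\Gamma$ is a lattice in $L$. The smallest rational subgroup containing $L$ is denoted by $L^\Gamma$.

Let $\F=(F_t)_{t>0}$ be a family of subsets of $G$. A \emph{Hausdorff limit at $\infty$} of $\pi(\F)$ is a limit in the Hausdorff metric of sets $\overline{\pi(F_{t_n})}$ with $t_n\to\infty$. Such limits exist by compactness; we regard $\emptyset$ as an isolated point of the space of compact sets. We say that $\pi(\F)$ \emph{converges strongly} to $G/\Gamma$ if, for every lattice $\Gamma'$ commensurable with $\Gamma$, the only Hausdorff limit at $\infty$ of the image of $\F$ in $G/\Gamma'$ is $G/\Gamma'$.

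\begin{mainthm}[Peterzil--Starchenko {\cite[Theorem 6.12]{PS}}]\label{A}
Let $\F=(F_t)_{t>0}$ be a definable family of subsets of a unipotent group $G$. There is a finite set $\LL(\F)$ of co-commutative subgroups of $G$ such that the following hold for every lattice $\Gamma\subseteq G$.
\begin{enumerate}
\item $L^\Gamma=G$ for some $L\in\LL(\F)$ if and only if $\pi(\F)$ converges strongly to $G/\Gamma$.
\item $L^\Gamma\ne G$ for all $L\in\LL(\F)$ if and only if there is a subgroup $\Gamma_0\subseteq\Gamma$ of finite index such that all Hausdorff limits at $\infty$ of the image of $\F$ in $G/\Gamma_0$ are proper subsets of $G/\Gamma_0$.
\end{enumerate}
\end{mainthm}

\subsection*{Previous work}
Following questions of Ullmo and Yafaev \cite{UY}, Peterzil and Starchenko described the closure of the image of a single definable set in a torus \cite{PStori} and in a nilmanifold \cite{PSnil}. Equidistribution of dilated curves was studied by Bj\"orklund and Fish \cite{BF} and by Kra, Shah and Sun \cite{KSS}.

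The only earlier proof of Theorem~\ref{A} that we know is the one in \cite{PS}. It expresses Hausdorff limits as standard parts in a saturated model. It extends the theory of $\mu$-stabilizers \cite{PSmu} to types over nonstandard parameters, using the definability of standard parts \cite{vdDlim}, and it develops a theory of nearest cosets of such types. It then proves a density criterion for types, first in the abelian case and then in general. That step uses the nilpotent case of Ratner's orbit closure theorem \cite{Rat} and a result of \cite{PSnil} on rational closures of generic conjugates. Finally it passes from types back to sets and families.

\subsection*{What is new}
We replace this machinery with a direct induction. A \emph{$\Gamma$-character} is a nonzero continuous homomorphism $\chi\colon G\to\R$ with $\chi(\Gamma)\subseteq\Z$. If $\Xi$ is a set of $\Gamma$-characters, a \emph{$\Xi$-slab} is a set $\chi^{-1}([c,c+1])$ with $\chi\in\Xi$ and $c\in\R$.

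\begin{mainthm}\label{B}
For every nonempty open $U\subseteq G/\Gamma$ there is a finite set $\Xi$ of $\Gamma$-characters with the following property. For every definable family $(A_t)_{t\in T}$ of subsets of $G$ there is an integer $k$ such that each $A_t$ with $\pi(A_t)\cap U=\emptyset$ is covered by at most $k$ $\Xi$-slabs.
\end{mainthm}

Here $T$ may have any dimension, and $\Xi$ does not depend on the family. To our knowledge this statement is new. Its proof (Section~\ref{secB}) uses one fact from o-minimality, the uniform bound on the number of connected components. It uses one fact from dynamics, a case of the Mautner phenomenon, which we prove in a few lines. Theorem~\ref{A} follows by linear algebra and a measure count (Section~\ref{secA}). No result of \cite{PS,PStori,PSnil,PSmu} is used.

Section~\ref{secC} is not needed for Theorem~\ref{A}. It shows that our $\LL(\F)$ is exactly the set of subgroups defined in \cite{PS}, and it derives the description in \cite{PS} of the limits of polynomial dilations.

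Several ideas are borrowed. Induction through central quotients, minimizing over co-commutative subgroups, and the measure count for part (2) all have counterparts in \cite{PS}. Lemma~\ref{mautner} is the classical Mautner argument; see \cite{Moore}, and compare \cite{Green} for nilflows. Colouring by the length of a longest chain is the device behind the Gallai--Roy theorem and Mirsky's theorem \cite{Mirsky}.

\section{Standard facts}

Unipotent groups are, up to isomorphism, the connected, simply connected nilpotent Lie groups. The map $\exp\colon\g\to G$ is a polynomial bijection with polynomial inverse. We fix a Euclidean norm on $\g$ and use exponential coordinates on $G$. In these coordinates multiplication is polynomial and continuous homomorphisms are linear, so both are definable. The closed connected subgroups are the real algebraic ones, and the quotient by a normal one is again unipotent. We use the following textbook facts.

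\begin{itemize}
\item[(N)] The space $X=G/\Gamma$ is compact and carries a $G$-invariant probability measure $\nu$, which is positive on nonempty open sets. The centre $Z$ of $G$ and $[G,G]$ are rational. If $N$ is normal and rational, then the image of $\Gamma$ in $G/N$ is a lattice. See \cite[Chapter 5]{CG}.
\item[(O)] The number of connected components of the members of a definable family is bounded. See \cite[Chapter 3]{vdD}.
\end{itemize}

For a co-commutative subgroup $L$ we have
\begin{equation}\label{char}
L^\Gamma\ne G\iff\text{some $\Gamma$-character vanishes on }L.
\end{equation}
Indeed, if $L^\Gamma\neq G$, then $\Gamma$ projects to a lattice in the nonzero vector space $G/L^\Gamma$, and we take a coordinate with respect to a basis of that lattice. Conversely, let $\chi$ be a $\Gamma$-character. Then $\ker\chi$ is proper and connected. Its orbit in $X$ is compact because $(\ker\chi)\Gamma=\chi^{-1}(\chi(\Gamma))$ is closed, so $\ker\chi$ is rational.

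Taking $L=[G,G]$ in \eqref{char} shows that a $\Gamma$-character exists whenever $G\ne\{e\}$.

\section{Proof of Theorem \ref{B}}\label{secB}

\begin{lem}\label{mautner}
Let $\Omega\subseteq X$ be a Borel set and let $H=\{h\in G:\nu(h\Omega\mathbin\triangle\Omega)=0\}$. If $H$ contains a nontrivial one-parameter subgroup, then it contains a nontrivial central rational subgroup.
\end{lem}

\begin{proof}
Translation is continuous on $L^1(X)$. Hence $\delta(g)=\nu(g\Omega\mathbin\triangle\Omega)$ is continuous, and $H$, the stabilizer of $1_\Omega$, is a closed subgroup. Also $\delta(hgh^{-1})=\delta(g)$ for $h\in H$ and $g\in G$.

Let $\h\neq0$ be the Lie algebra of $H$. Choose $0\ne w\in\h$ as deep as possible in the lower central series of $\g$. Suppose that $[w,y]\ne0$ for some $y\in\g$, and let $d\ge1$ be largest with $w'=(\ad w)^dy/d!\ne0$. For every $s\in\R$,
\[
\exp(nw)\exp(sn^{-d}y)\exp(-nw)=\exp\bigl(sn^{-d}e^{n\ad w}y\bigr)\longrightarrow\exp(sw')\qquad(n\to\infty).
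\]
So $\delta(\exp(sw'))=\lim_n\delta(\exp(sn^{-d}y))=0$. Thus $w'\in\h$, contrary to the choice of $w$.

Hence $w$ is central, and the identity component $N$ of $H\cap Z$ is nontrivial. Since $\Gamma\cap Z$ acts trivially on $X$, it lies in $H$, and $(H\cap Z)/(\Gamma\cap Z)$ is a closed subgroup of the torus $Z/(\Gamma\cap Z)$. Its identity component $N/(N\cap\Gamma)$ is therefore compact, so $N$ is rational.
\end{proof}

For $O\subseteq G$, an \emph{$O$-chain of length $n$} is a sequence $a_0,\dots,a_n$ in $G$ with $a_i\in Oa_{i-1}$ for $1\le i\le n$.

\begin{lem}\label{chains}
Let $U\subseteq X$ be nonempty and open. There is $r>0$ such that for each $g=\exp v$ with $|v|=r$ there exist
\begin{itemize}
\item a nontrivial central rational subgroup $N$,
\item a nonempty open $N$-invariant set $W\subseteq X$,
\item an open ball $O\subseteq G$ around $g$ and an integer $\ell\ge1$,
\end{itemize}
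such that every $O$-chain of length $\ell$ that starts in $\pi^{-1}(W)$ meets $\pi^{-1}(U)$.
\end{lem}

\begin{proof}
Choose $r>0$ and a nonempty open $U'\subseteq X$ with $BBU'\subseteq U$, where $B=\exp\{v:|v|\le r\}$. Given $g=\exp v$ with $|v|=r$, put
\[
\Omega=\bigcup_{s\ge0}\exp(-sv)U'\ \subseteq\ \bigcup_{n=0}^\infty g^{-n}BU'.
\]
The inclusion comes from rounding $s$ up to an integer $n$. For $s\ge0$, the set $\exp(-sv)\Omega$ is contained in $\Omega$ and has the same measure. By Lemma~\ref{mautner}, some nontrivial central rational subgroup $N$ preserves $\Omega$ up to null sets.

As $N/(N\cap\Gamma)$ is compact, $N=(B\cap N)S(N\cap\Gamma)$ for a finite set $S\subseteq N$. The set $\bigcap_{z\in S}z^{-1}\Omega$ has measure $\nu(\Omega)>0$, so it contains a point $x$. Since $N$ is central,
\[
Nx=(B\cap N)Sx\subseteq(B\cap N)\Omega\subseteq\bigcup_{n=0}^\infty g^{-n}BBU'\subseteq\bigcup_{n=0}^\infty g^{-n}U .
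\]
The orbit $Nx$ is compact, so it is covered by the sets $g^{-n}U$ with $n\le\ell$, for some $\ell\geq 1$. In other words, the open set
\[
\{(g_0,\dots,g_\ell,y)\in G^{\ell+1}\times X:\ g_n\cdots g_1g_0y\in U\text{ for some }0\le n\le\ell\}
\]
contains $\{(e,g,\dots,g)\}\times Nx$. By compactness again, it contains $O'\times O^\ell\times Nx$ for some open balls $O'$ around $e$ and $O$ around $g$. Take $W=O'Nx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We use induction on $\dim G$. If $G$ is trivial, only the empty set has image missing $U$, and we take $\Xi=\emptyset$. Assume that $\dim G>0$.

\smallskip\noindent\emph{The characters.}
Take $r$ from Lemma~\ref{chains}. The compact sphere $\exp\{v:|v|=r\}$ is covered by finitely many of the balls in that lemma, say $O_1,\dots,O_m$. Let $N_j$ and $W_j$ be the corresponding subgroups and open sets, and let $\ell$ be the largest of the corresponding lengths.

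Let $q_j\colon G\to G_j=G/N_j$ be the quotient map, and let $\Gamma_j$ be the lattice $q_j(\Gamma)$. Being $N_j$-invariant, $W_j$ is the preimage of a nonempty open set $U_j\subseteq G_j/\Gamma_j$. The induction hypothesis for $U_j$ gives a finite set $\Xi_j$ of $\Gamma_j$-characters. Fix any $\Gamma$-character $\chi_0$ and put
\[
\Xi=\{\chi_0\}\cup\{\chi\circ q_j:1\le j\le m,\ \chi\in\Xi_j\}.
\]

\smallskip\noindent\emph{The colouring.}
Let $(A_t)_{t\in T}$ be a definable family. For $a\in A_t$, let $h_j(t,a)$ be the largest $n\le\ell$ such that some $O_j$-chain of length $n$ starts at $a$ and lies in $A_t$. For $c\in\{0,\dots,\ell\}^m$ put
\[
A_t^c=\{a\in A_t: h_j(t,a)=c_j\text{ for }j=1,\dots,m\}.
\]
These finitely many sets partition $A_t$. Each family $(A^c_t)_{t\in T}$ is definable, since its definition involves only $(A_t)$, the balls $O_j$, and chains of bounded length. It suffices to fix $c$ and to cover $A_t^c$ by boundedly many $\Xi$-slabs for all $t$ with $\pi(A_t)\cap U=\emptyset$.

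\smallskip\noindent\emph{Case 1: $c_j=\ell$ for some $j$.}
Every point of $A_t^c$ starts an $O_j$-chain of length $\ell$ that avoids $\pi^{-1}(U)$. By Lemma~\ref{chains}, $\pi(A_t^c)$ misses $W_j$. So the image of $q_j(A_t^c)$ in $G_j/\Gamma_j$ misses $U_j$. By the choice of $\Xi_j$, boundedly many $\Xi_j$-slabs cover $q_j(A_t^c)$. Their preimages are $\Xi$-slabs that cover $A_t^c$.

\smallskip\noindent\emph{Case 2: $c_j<\ell$ for all $j$.}
No two points $a,b\in A_t^c$ satisfy $|\log(ba^{-1})|=r$. For otherwise $b\in O_ja$ for some $j$, and putting $a$ in front of a chain of length $c_j$ that starts at $b$ gives $h_j(t,a)\ge c_j+1$.

Thus, for $a\in A_t^c$, the continuous function $b\mapsto|\log(ba^{-1})|$ on $A_t^c$ vanishes at $a$ and omits the value $r$. The connected component of $a$ in $A_t^c$ therefore lies in $Ba$, where $B=\exp\{v:|v|\le r\}$. Now $\chi_0(Ba)=\chi_0(B)+\chi_0(a)$ is an interval of fixed length, and by (O) the number of components of $A_t^c$ is bounded. Hence boundedly many $\{\chi_0\}$-slabs cover $A_t^c$.
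\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

Write $a\mapsto\bar a$ for the projection of $G$ onto the vector space $V=G/[G,G]$, and fix a Euclidean norm on $V$. Co-commutative subgroups $M$ correspond bijectively to linear subspaces $\bar M\subseteq V$. Define a pseudometric on $G$ by
\[
d_M(a,b)=\dist(\bar a-\bar b,\bar M).
\]
We say that a finite set $\MM$ of co-commutative subgroups \emph{controls} $\F$ if there is a constant $C$ such that, for all large $t$, the set $F_t$ is a union of at most $C$ pieces, each of $d_M$-diameter at most $C$ for some $M\in\MM$. This notion involves no lattice.

\begin{lem}\label{least}
There is a controlling set $\LL(\F)$, no member of which contains another, with the following property. If $\MM$ controls $\F$, then every $L\in\LL(\F)$ lies in some $M\in\MM$.
\end{lem}

\begin{proof}
The set $\{G\}$ controls $\F$. Algebraic subsets of $V$ satisfy the descending chain condition, so there is a controlling set $\LL$ for which $\bigcup_{L\in\LL}\bar L$ is minimal. We may discard the members of $\LL$ that are not maximal.

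Suppose that $\MM$ also controls $\F$. For $L\in\LL$ and $M\in\MM$, both $d_{L\cap M}$ and $d_L+d_M$ come from norms on $V/(\bar L\cap\bar M)$, so they are comparable. Intersecting the pieces of the two decompositions of $F_t$ shows that $\{L\cap M:L\in\LL,\ M\in\MM\}$ controls $\F$. By minimality, $\bigcup\bar L\subseteq\bigcup\bar M$. A real vector space is not a finite union of proper subspaces, so each $L$ lies in some $M$.
\end{proof}

We prove Theorem~\ref{A} with this set $\LL(\F)$. The left sides of (1) and (2) are complementary, and the right sides are incompatible. So it suffices to prove the two implications from left to right.

\begin{proof}[Proof of (1)]
Let $L\in\LL(\F)$ satisfy $L^\Gamma=G$, and let $\Gamma'$ be commensurable with $\Gamma$. Since $G/\Gamma'$ is compact, it suffices to show that each nonempty open $U\subseteq G/\Gamma'$ meets the image of $F_t$ for all large $t$.

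Suppose that this fails for some $U$. Theorem~\ref{B} gives a finite set $\Xi$ of $\Gamma'$-characters and an integer $k$ such that
\[
\{t>0: F_t\text{ is covered by at most $k$ $\Xi$-slabs}\}
\]
is unbounded. This set is definable, so by o-minimality it contains all large $t$. Hence $\{\ker\chi:\chi\in\Xi\}$ controls $\F$. By Lemma~\ref{least}, some $\chi\in\Xi$ vanishes on $L$. By commensurability, a positive integer multiple of $\chi$ is a $\Gamma$-character. This contradicts \eqref{char}.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that $L^\Gamma\ne G$ for all $L\in\LL(\F)$. By \eqref{char}, for each such $L$ some $\Gamma$-character vanishes on $L$, and is therefore Lipschitz for $d_L$. Since $\LL(\F)$ controls $\F$, there are $\Gamma$-characters $\chi_1,\dots,\chi_k$ (repetitions allowed) and real numbers $c_i(t)$ such that
\[
F_t\subseteq\bigcup_{i=1}^k\chi_i^{-1}\bigl(c_i(t)+[0,1]\bigr)\qquad\text{for all large }t.
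\]
Put $q=k+1$. The subgroup $\Gamma_0=\{\gamma\in\Gamma:\chi_i(\gamma)\in q\Z\text{ for all }i\}$ has finite index in $\Gamma$. Each $\chi_i$ induces a continuous map $\phi_i\colon G/\Gamma_0\to\R/q\Z$. As $\chi_i$ is onto, $\phi_i$ carries the invariant probability measure to the Haar probability measure.

Let $Y\subseteq G/\Gamma_0$ be a Hausdorff limit of the images of $F_{t_n}$, where $t_n\to\infty$. After passing to a subsequence, each $c_i(t_n)$ converges in $\R/q\Z$ to some $c_i$. Then
\[
Y\subseteq\bigcup_{i=1}^k\phi_i^{-1}\bigl(c_i+[0,1]\bigr).
\]
The right side has measure at most $k/q<1$, so $Y\ne G/\Gamma_0$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Complements}\label{secC}

\subsection{The subgroups agree with those of Peterzil and Starchenko}
In \cite{PS}, Theorem~\ref{A} is proved for a specific set $\LL_{\max}(\F)$, defined as follows. Take an element $\tau>\R$ in a sufficiently saturated elementary extension $\mathfrak R$. Let $K\prec\mathfrak R$ be the definable closure of $\R\cup\{\tau\}$, and let $\mu\subseteq G(\mathfrak R)$ be the group of elements infinitesimally close to $e$. For a complete type $p$ over $K$ containing $F_\tau$, let $L_p$ be the smallest co-commutative $L\subseteq G$ such that $p(\mathfrak R)\subseteq\mu\,a\,L(\mathfrak R)$ for some $a\in G(K)$. Then $\LL_{\max}(\F)$ is the set of maximal groups among the $L_p$.

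\begin{prop}
$\LL(\F)=\LL_{\max}(\F)$.
\end{prop}

\begin{proof}
Fix $\MM$ and $C$. The statement ``$F_t$ is covered by at most $C$ sets of the form $\{x:d_M(x,a)\le C\}$ with $M\in\MM$ and $a\in G$'' is first order in $t$. By o-minimality, it holds for all large $t$ if and only if it holds at $\tau$. In that case the centres $a$ can be chosen in $G(K)$.

Since $\LL(\F)$ controls $\F$, each $p$ therefore contains a formula $d_L(x,a)\le C$ with $L\in\LL(\F)$ and $a\in G(K)$. For $x\in p(\mathfrak R)$, the image of $xa^{-1}$ in $(G/L)(\mathfrak R)$ is bounded. As $p$ is complete, its standard part $bL$, with $b\in G$, does not depend on $x$. Hence $p(\mathfrak R)\subseteq\mu\,ba\,L(\mathfrak R)$, and $L_p\subseteq L$.

Conversely, each $p$ contains a formula $d_{L_p}(x,a_p)\le1$ with $a_p\in G(K)$. By compactness, finitely many of these formulas cover $F_\tau$, so a finite set of groups $L_p$ controls $\F$. By Lemma~\ref{least}, every $L\in\LL(\F)$ lies in some $L_p$. Since no member of $\LL(\F)$ contains another, the proposition follows.
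\end{proof}

\subsection{Polynomial dilations}
Theorem~\ref{B} also gives the second result stated in the introduction of \cite{PS}. The coset that appears in that statement can be taken to be a linear subspace.

\begin{cor}[{\cite[Corollary 7.6]{PS}}]
Let $\rho_t=\sum_{i=1}^dt^iT_i$, where the $T_i\colon\R^p\to\R^m$ are linear, and let $Y\subseteq\R^p$ be definable and nonempty. There are linear subspaces $L_1,\dots,L_n\subseteq\R^m$ and $E\subseteq(\R^m)^n$ such that, for every lattice $\Gamma\subseteq\R^m$, the Hausdorff limits at $\infty$ of $\pi(\rho_tY)$ are exactly the sets
\[
\pi\Bigl(\bigcup_{j=1}^n(e_j+L_j^\Gamma)\Bigr),\qquad(e_1,\dots,e_n)\in E^{\Gamma^n}.
\]
\end{cor}

\begin{proof}
Take a minimal finite union $P_1\cup\dots\cup P_n$ of affine subspaces containing $Y$, with no $P_j$ contained in another. By minimality, $Y_j=Y\cap P_j$ is nonempty and is not covered by finitely many proper affine subspaces of $P_j$. Choose $y_j\in Y_j$ and put $L_j=\sum_iT_i(P_j-y_j)$.

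We claim that $\pi(\rho_t(Y_j-y_j))$ converges to the torus $\pi(L_j^\Gamma)$. If not, Theorem~\ref{B} for the group $L_j^\Gamma$ gives $\Xi$ and $k$ such that $\rho_t(Y_j-y_j)$ is covered by at most $k$ $\Xi$-slabs for arbitrarily large $t$. By \eqref{char}, no $\chi\in\Xi$ vanishes on $L_j$. So
\[
Q_\chi=\{u\in P_j-y_j:\chi(T_iu)=0\text{ for all }i\}
\]
is a proper subspace of $P_j-y_j$. We can thus choose, one at a time, $k+1$ points of $Y_j-y_j$ whose pairwise differences $u$ lie in no $Q_\chi$. Each $\chi(\rho_tu)$ is a nonzero polynomial in $t$ with no constant term, so its absolute value tends to $\infty$. For large $t$, no $\Xi$-slab contains the images under $\rho_t$ of two of these points. This contradiction proves the claim.

Hence the Hausdorff distance between $\pi(\rho_tY)$ and $\pi(\bigcup_j(\rho_ty_j+L_j^\Gamma))$ tends to $0$. Let $E$ be the linear span of the curve $\sigma(t)=(\rho_ty_1,\dots,\rho_ty_n)$, and consider the group $E^{\Gamma^n}$ with its lattice $\Lambda=E^{\Gamma^n}\cap\Gamma^n$. By \eqref{char}, every $\Lambda$-character is a nonconstant polynomial along $\sigma$, so no tail of $\sigma$ is covered by finitely many slabs. By Theorem~\ref{B}, every tail has dense image in the torus $E^{\Gamma^n}/\Lambda$. The limit points of $\sigma(t)$ modulo $\Gamma^n$ as $t\to\infty$ are therefore exactly the points of this torus, and the result follows.
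\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{Equidistribution of dilations of polynomial curves in nilmanifolds}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2111--2123.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{vdDlim} L. van den Dries, \emph{Limit sets in o-minimal structures}, in: O-minimal Structures, Proceedings of the RAAG Summer School Lisbon 2003, Cuvillier, 2005.

\bibitem{Green} L. W. Green, \emph{Spectra of nilflows}, Bull. Amer. Math. Soc. \textbf{67} (1961), 414--415.

\bibitem{KSS} B. Kra, N. A. Shah and W. Sun, \emph{Equidistribution of dilated curves on nilmanifolds}, J. London Math. Soc. \textbf{98} (2018); arXiv:1712.02907.

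\bibitem{Mirsky} L. Mirsky, \emph{A dual of Dilworth's decomposition theorem}, Amer. Math. Monthly \textbf{78} (1971), 876--877.

\bibitem{Moore} C. C. Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. \textbf{86} (1980), 155--169.

\bibitem{PSmu} Y. Peterzil and S. Starchenko, \emph{Topological groups, $\mu$-types and their stabilizers}, J. Eur. Math. Soc. \textbf{19} (2017), 2965--2995.

\bibitem{PStori} Y. Peterzil and S. Starchenko, \emph{Algebraic and o-minimal flows on complex and real tori}, Adv. Math. \textbf{333} (2018); arXiv:1701.09080.

\bibitem{PSnil} Y. Peterzil and S. Starchenko, \emph{O-minimal flows on nilmanifolds}, Duke Math. J. \textbf{170} (2021), 3935--3976; arXiv:1809.05460.

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Limits of definable families and dilations in nilmanifolds}, arXiv:2406.19160 (2024).

\bibitem{Rat} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

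\bibitem{UY} E. Ullmo and A. Yafaev, \emph{O-minimal flows on abelian varieties}, arXiv:1610.01488 (2016).

\end{thebibliography}

\end{document}
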